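# A Third Kind of ½-Plateau, and a ⅓-Plateau, in the Antiferromagnetic-Ferromagnetic Bond-Alternating Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the finite-field ground state of the spin-$S$ chain with alternating couplings $1$ and $J<0$ and single-ion anisotropy $D$. We prove that the Haldane-type and large-$D$-type ½-plateaux, found numerically for $S=1$, exist and are distinct phases for every odd $S$. We then derive the magnetization curve in the limit $D\to-\infty$. For every $S\ge\frac32$ it has a third kind of ½-plateau, a density wave of period eight sites. For $S=1$ the no-plateau region splits at $J\simeq-0.494$ into a magnetization jump and a liquid of four-magnon bound states, and a ⅓-plateau opens for $J<-0.502$.

**Keywords:** bond-alternating chain, magnetization plateau, easy-axis anisotropy, degenerate perturbation theory, constrained XXZ chain

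## 1. Introduction

Magnetization plateaux of quantum spin chains can arise from several mechanisms, sometimes within one model. We examine this for

$$
\mathcal H=\sum_\ell\bigl(\vec S_{2\ell-1}\cdot\vec S_{2\ell}+J\,\vec S_{2\ell}\cdot\vec S_{2\ell+1}\bigr)+D\sum_i(S_i^z)^2-H\sum_iS_i^z ,\tag{1}
$$

with spin $S\ge1$ and $J=-K<0$. The two spins on a ferromagnetic (F) bond are called a *pair*, and the other bonds are antiferromagnetic (AF). The number $L$ of pairs is even. We write $M$ for the total $S^z$ and $m=M/2LS$.

Tonegawa, Okamoto and Kaburagi [1] determined numerically the phase diagram at $m=\frac12$ for $S=1$. It consists of a Haldane-type plateau, a large-$D$-type plateau and a no-plateau region. Both plateaux satisfy the quantization condition of ref. [2] without breaking translational symmetry. Analogous phases occur in uniform chains with $S=\frac32$ [3] and $S=2$ [4], and they are distinguished by inversion symmetry [5].

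Symmetry-breaking ½-plateaux were later found numerically in uniform chains, but these require a strong exchange anisotropy together with $D>0$ [6,7]. On the easy-axis side, multimagnon bound states have been studied in the $S=\frac12$ alternating chain [8] and in uniform antiferromagnets [9]. To our knowledge, no symmetry-breaking plateau has been reported for the model (1).

We first put the two known plateaux on a rigorous footing. We then show that they are not the only ones. For strongly negative $D$, reversed pairs interact through virtual magnons and can crystallize. The idea that such an interaction lifts a classical degeneracy is due to Harris, Micheletti and Yeomans [10], who treated domain walls in a frustrated model at large $S$. Here the chain is unfrustrated, $S$ is finite, and the interaction competes with tunnelling.

The easy-axis results come from degenerate perturbation theory and are asymptotically exact as $D\to-\infty$. Their persistence at large finite $|D|$ rests on the usual stability criteria, namely a gap for a density wave and irrelevance of umklapp terms for a liquid. We do not claim a mathematical proof of that last step.

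In §2 we treat the phase diagram at $m=\frac12$, and in §3 the whole magnetization curve. Section 4 contains concluding remarks.

## 2. ½-Plateau Phase Diagram

We begin with the two known plateaux, taking $S$ to be an integer. We use the following result (ref. [11], Theorem 1, with the ring folded into a two-leg chain). There is a constant $c>0$ such that, if each site of a ring has a unique ground state with gap at least $\gamma$, and the nearest-neighbor terms have norms below $c\gamma$, then the ring has a unique ground state with gap at least $\gamma/2$, whatever its length.

Let $\gamma_{\rm a}$ be the largest gap, as $H$ varies, above a ground state with $M=S$ of an isolated AF dimer. Define $\gamma_{\rm f}$ in the same way for an isolated pair. Take these dimers as the sites and switch on the remaining bonds continuously. The value of $M$ cannot change while the gap is open. Hence a ½-plateau exists in each of the regions

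$$
\text{(H)}\quad S(S+1)K<c\,\gamma_{\rm a},\qquad\qquad \text{(LD)}\quad S(S+1)<c\,\gamma_{\rm f}.\tag{2}
$$

Neither region is empty, since $\gamma_{\rm a}=\frac12$ at $D=0$ and $\gamma_{\rm f}\to\infty$ for $K\gg D\gg1$. For $S=1$ the two-spin spectra give

$$
2\gamma_{\rm a}=D+\tfrac52-\sqrt{(D-\tfrac12)^2+2},\qquad
2\gamma_{\rm f}=D+\tfrac32K-\sqrt{(D+\tfrac12K)^2+2K^2}.\tag{3}
$$

These are positive for $D>-\frac23$ and $D>0$, respectively.

To distinguish the two regions we adapt the twist-operator argument of refs. [12,13]. Let $T_\ell$ be the $S^z$ of pair $\ell$, and let $z$ be the expectation value of

$$
U=\exp\Bigl[\frac{2\pi i}{L}\sum_{\ell=1}^L\ell\,(T_\ell-S)\Bigr]
$$

in the lowest state with $M=LS$. A rotation of every second pair by $\pi$ about the $z$ axis makes all off-diagonal elements nonpositive, so this state is unique by the Perron–Frobenius theorem. Inversion about the center of pair $L$ maps $U$ to $U^{-1}$. Therefore $z$ is real and continuous in the couplings.

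The operator $U$ twists each AF bond by $2\pi/L$ and leaves the F bonds unchanged. Averaging the energies of the two states twisted by $U^{\pm1}$, we find that the gap $G$ in this sector obeys

$$
G\,(1-z^2)\le 2\pi^2S(S+1)/L .\tag{4}
$$

For large $L$, the sign of $z$ in each region (2) is thus the same as for the decoupled dimers.

Decoupled pairs have $z=1$. For decoupled AF dimers, write the two $S^z$ values on dimer $\ell$ as $S/2\mp\delta_\ell$, where $\delta_\ell\in\mathbb Z+S/2$ is symmetrically distributed. Then $T_\ell-S=\delta_{\ell-1}-\delta_\ell$, which gives

$$
z=(-1)^S\langle\cos(2\pi\delta/L)\rangle^L\to(-1)^S .
$$

For odd $S$ and all large $L$, every path from (H) to (LD) therefore contains a point with $z=0$, where $G\le2\pi^2S(S+1)/L$. This proves that the two plateaux are distinct phases.

We turn to the easy-axis side, with any $S\ge1$. We set

$$
A=-D,\qquad g=\frac1{2(2S-1)A},\qquad n_i=S-S_i^z,
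$$

and let $A\to\infty$ at fixed $K$. After the rotation above, and up to a constant,

$$
\begin{aligned}
\mathcal H={}&A\sum_i n_i(2S-n_i)+\sum_{\rm AF}n_in_j+K\sum_{\rm F}\bigl[S(n_i+n_j)-n_in_j\bigr]\\
&+(H-S)\sum_in_i-\sum_b\frac{|J_b|}{2}\bigl(S_i^+S_j^-+S_i^-S_j^+\bigr),
\end{aligned}\tag{5}
$$

where $J_b=1$ or $-K$ is the coupling on the bond $b=(i,j)$.

The first term makes every spin up ($n=0$) or down ($n=2S$). An antiparallel pair then costs $2KS^2$, and two down spins on an AF bond cost $4S^2$. At $H=S$ the classical ground states are therefore all arrangements of up and down pairs in which no two down pairs are adjacent. The entire rise from $m=0$ to $m=1$ takes place near this field.

We regard a down pair, which is a bound state of $4S$ magnons, as a particle. Its density per pair is $\rho=(1-m)/2$. Within the degenerate manifold,

$$
\mathcal H_{\rm eff}=\sum_\ell\Bigl[-\mu\,b_\ell^\dagger b_\ell+\sum_{r\ge2}V_r\,b_\ell^\dagger b_\ell\,b_{\ell+r}^\dagger b_{\ell+r}-t\,(b_\ell^\dagger b_{\ell+1}+{\rm h.c.})\Bigr]+\cdots .\tag{6}
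$$

Here $\mu=4S(H_*-H)$. The second-order self-energy $-2S^2g$ of one particle gives $H_*=S+Sg/2+O(g^2)$.

We obtain $t$ and $V_r$ in two steps. The first eliminates spins that are neither up nor down. In this step a linked product of $k$ bond operators, transverse or longitudinal, is of order $g^{k-1}$. The leading off-diagonal term exchanges the antiparallel spins of one bond with amplitude $-|J_b|^{2S}\xi$, where

$$
\xi=\frac{\prod_{k=0}^{2S-1}\frac12(k+1)(2S-k)}{\prod_{k=1}^{2S-1}2Ak(2S-k)}=\frac{2S^2}{(4A)^{2S-1}} .\tag{7}
$$

The second step eliminates antiparallel pairs, with energy denominators of order one.

Moving a particle takes four exchanges:

$$
\downarrow\downarrow\uparrow\uparrow\;\to\;\downarrow\uparrow\downarrow\uparrow\;\to\;(\downarrow\uparrow\uparrow\downarrow\ \text{or}\ \uparrow\downarrow\downarrow\uparrow)\;\to\;\uparrow\downarrow\uparrow\downarrow\;\to\;\uparrow\uparrow\downarrow\downarrow .
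$$

The two spins just outside are up, by the exclusion rule. All intermediate states have energy $4KS^2$, except $\uparrow\downarrow\downarrow\uparrow$, which has $4(K+1)S^2$. Summing the two routes gives

$$
t=\frac{\xi^4K^{4S}(2K+1)}{64S^6K^3(K+1)}=O(g^{8S-4}).\tag{8}
$$

For $V_r$, consider the $2r-1$ bonds between two particles at distance $r$. A diagonal process uses the transverse part of a bond at least twice or not at all. Since this part annihilates two up spins, the bonds so used form runs that start at the two particles. There are three cases.

- If two or more bonds remain between the runs, some spin between them stays up throughout. The two sides decouple and contribute nothing to $V_r$.
- If no bond remains, the process contains at least $4r-2$ operators and is $O(g^{4r-3})$.
- If exactly one bond remains, this *link* enters through $J_bn_in_j$. There are $4r-3$ operators, and the order is $g^{4r-4}$.

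The last case dominates. In it, one magnon crosses each used bond and returns, at a cost $g^2$ per bond. Exchanging whole spins and restoring them costs $\xi^2=O(g^{4S-2})$ instead. Thus the second step affects the leading order only for $S=1$.

For $S\ge\frac32$ each link contributes $J_b\langle n_i\rangle\langle n_j\rangle$, where each average is produced by the particle on its own side. Every magnon step has matrix element $|J_b|S$ and denominator $1/g$. With $w=(Sg)^2$, the averages on successive sites, starting from the particle's edge spin, are

$$
2S,\quad w,\quad K^2w^2,\quad K^2w^3,\quad K^4w^4,\ \dots
$$

In units of $(Kw)^{2r-2}$, each of the two end links gives $2S$, each of the $r-2$ inner AF links gives $1$, and each of the $r-1$ F links gives $-1/K$. Hence, to leading order,

$$
V_r=(Kw)^{2r-2}\Bigl[4S+r-2-\frac{r-1}{K}\Bigr],\qquad S\ge\tfrac32 .\tag{9}
$$

The interaction is repulsive for

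$$
K>K_r\equiv\frac{r-1}{4S+r-2},
$$

and $K_r$ increases with $r$. A three-particle term must span both gaps, so it is of higher order than either of its two-particle terms.

For $S=1$ we need only $V_2$, but exchanged spins must now be included. Let sites 1 and 4 be the facing down spins, and sites 2 and 3 the up pair between them. Terms without a link still carry an extra denominator of order $A$. Suppose that a link raises by $I$ the energy $E$ of a virtual state with amplitude $a$. The resulting shift is $a^2I/(1+I/E)$, which reduces to $a^2I$ when $E\sim A$. The relevant states on the left of each link are:

| Link | State | Amplitude | $E$ |
|---|---|---|---|
| $(2,3)$ | $(n_1,n_2)=(1,1)$ | $g$ | $\sim A$ |
| $(2,3)$ | $(0,2)$ | $g/4K$ | $4K$ |
| $(3,4)$ | $(n_1,n_2,n_3)=(1,0,1)$ | $g\cdot Kg$ | $\sim A$ |
| $(3,4)$ | $(0,1,1)$ | $(g/4K)\cdot Kg=g^2/4$ | $\sim A$ |
| $(3,4)$ | $(0,0,2)$ | $(g^2/4)\cdot K/4K=g^2/16$ | $4K$ |

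For the link $(2,3)$ we multiply these states by their mirror images and use $I=-Kn_2n_3$. The four products give

$$
-g^4\Bigl[K+\frac1{4K}+\frac1{32K^3}\Bigr].
$$

For the link $(3,4)$ we have $I=2n_3$, and the three states give

$$
g^4\Bigl[2K^2+\frac18+\frac{K}{64(K+1)}\Bigr].
$$

The link $(1,2)$ gives the same as $(3,4)$. In total,

$$
V_2=g^4\Bigl[4K^2-K+\frac14-\frac1{4K}+\frac{K}{32(K+1)}-\frac1{32K^3}\Bigr],\qquad S=1 .\tag{10}
$$

Equations (8)–(10) give the hierarchy

$$
|V_2|\gg|V_3|\gg\dots\gg|V_{2S}|\sim t .
$$

The model can therefore be solved one energy scale at a time. We omit the isolated values $K=K_r$.

For $S\ge2$, tunnelling is negligible on the scale of $V_3$. If $K>K_3$, both $V_2$ and $V_3$ are positive and distance 2 is excluded. The least energy per pair is then

$$
-\mu\rho+V_3\max(0,4\rho-1).
$$

It is minimized at $\rho=\frac14$ throughout $0<\mu<4V_3$. Thus **for $S\ge2$ and $K>2/(4S+1)$ there is a ½-plateau** of width

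$$
W=V_3/S=S^7g^8K^3\,[(4S+1)K-2].\tag{11}
$$

Its ground state $\downarrow\downarrow\uparrow\uparrow\uparrow\uparrow\uparrow\uparrow\cdots$ is gapped and fourfold degenerate. It therefore differs from both plateaux in eq. (2), whose ground states are unique.

If $K<K_3$, the particles bind into a cluster of spacing 3, or of spacing 2 when $K<K_2$. The energy is then linear in $\rho$, and $m$ jumps over $\frac12$.

For $S=1$ and $\frac32$ we must go down to the scale of $t$. Suppose that $V_2,\dots,V_{2S-1}>0$, which is no condition for $S=1$. Distances below $2S$ are then excluded, and eq. (6) becomes the constrained XXZ chain of ref. [14].

On an open chain, merge each particle with the $p=2S-1$ empty positions on its right. This gives ordinary hard-core bosons with hopping $t$, nearest-neighbor interaction $V_{2S}$ and filling $\nu=\rho/(1-p\rho)$. They form an XXZ chain with anisotropy $\Delta=V_{2S}/2t$. From eqs. (8)–(10),

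$$
\Delta=\frac{128K^6+96K^5-23K^4-8K^2-K-1}{K^4(2K+1)},\qquad S=1,\tag{12}
$$

$$
\Delta=\frac2{S^2}\Bigl(\frac{2S}{2S-1}\Bigr)^{8S-4}\frac{[(6S-2)K-2S+1](K+1)}{2K+1},\qquad S\ge\tfrac32 .\tag{13}
$$

The ground state of the XXZ chain is known [15]. For $\Delta<-1$ it separates into regions with $\nu=0$ and $\nu=1$. For $\Delta>-1$ it is gapless at every $0<\nu<1$, except that a gapped density wave forms at $\nu=\frac12$ when $\Delta>1$.

For $S=\frac32$, $m=\frac12$ corresponds to $\nu=\frac12$. The condition $\Delta>1$ reads $5103K^2+3581K-1490>0$. The new ½-plateau therefore exists for $K>0.293$. The point $\Delta=-1$ lies at $K=0.278$.

For $S=1$, $m=\frac12$ corresponds to $\nu=\frac13$, so there is no ½-plateau. The point $\Delta=-1$ is the unique positive root of

$$
128K^6+98K^5-22K^4-8K^2-K-1=0,\qquad K\simeq0.494 .\tag{14}
$$

Below this value $m$ jumps from 0 to 1. Above it the state at $m=\frac12$ is a Tomonaga–Luttinger liquid of four-magnon bound states. Excitations that change $M$ by a non-multiple of four are gapped, so this is not the one-magnon liquid that borders the plateaux in ref. [1].

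This liquid does not lock to the lattice. The merging of sites multiplies the stiffness by $1-\rho$ and the compressibility by $(1-\rho)^3$. The Luttinger parameter is therefore $\kappa=(1-\rho)^2\kappa_{\rm XXZ}$, normalized to 1 for free fermions. Since $\kappa_{\rm XXZ}\ge\frac14$ [16], the umklapp term at $\rho=\frac14$ has dimension $16\kappa\ge\frac94>2$ and is irrelevant.

The phases at $m=\frac12$ for $D\to-\infty$ are thus as follows.

| $S$ | Jump over $m=\frac12$ | $4S$-magnon liquid | Density-wave ½-plateau |
|---|---|---|---|
| $1$ | $K<0.494$ | $K>0.494$ | absent |
| $\frac32$ | $K<0.278$ | $0.278<K<0.293$ | $K>0.293$ |
| $\ge2$ | $K<2/(4S+1)$ | absent | $K>2/(4S+1)$ |

## 3. Magnetization Curve and Magnetization Phase Diagram

The argument leading to eq. (11) applies on each scale $V_{q-1}$ with $3\le q\le2S$. For $K>K_{q-1}$, the energy per pair is $-\mu\rho+V_{q-1}\max(0,q\rho-1)$. There is therefore a plateau at

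$$
m=1-\frac2q,\qquad\text{of width}\qquad W=\frac{qV_{q-1}}{4S}.\tag{15}
$$

For $K\ge1$ all of these plateaux are present. We do not resolve the finer structure between them.

The last part of the curve is governed by the XXZ chain. Let $\varepsilon(\nu)$ be the Bethe-ansatz energy per site of the hard-core bosons. The energy per pair is $\varepsilon/(1+p\nu)$, with $\rho=\nu/(1+p\nu)$. Differentiating with respect to $\rho$, we obtain the curve for $\Delta>-1$ in parametric form:

$$
m=1-\frac{2\nu}{1+p\nu},\qquad H=H_*-\frac{(1+p\nu)\,\varepsilon'(\nu)-p\,\varepsilon(\nu)}{4S}.\tag{16}
$$

For $\Delta=\cosh\lambda>1$, the derivative $\varepsilon'$ jumps at $\nu=\frac12$ by $4t\sinh\lambda\sum_{k\in\mathbb Z}(-1)^k/\cosh k\lambda$ [15]. This produces one more plateau, at $m=(2S-1)/(2S+1)$, of width

$$
W=\frac{(2S+1)\,t}{2S}\,\sinh\lambda\sum_{k\in\mathbb Z}\frac{(-1)^k}{\cosh k\lambda}.\tag{17}
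$$

For $S=\frac32$ this is the ½-plateau of §2.

For $S=1$, eq. (16) describes the whole curve, and eq. (17) is a **⅓-plateau** with the threefold degenerate pattern $\downarrow\downarrow\uparrow\uparrow\uparrow\uparrow\cdots$. By eq. (12), it opens at the unique positive root of

$$
128K^6+94K^5-24K^4-8K^2-K-1=0,\qquad K\simeq0.502 .\tag{18}
$$

The $S=1$ magnetization phase diagram at $D\to-\infty$ thus has three regimes:

- For $-0.494<J<0$, $m$ jumps directly from 0 to 1.
- For $-0.502<J<-0.494$, $m$ rises continuously with no intermediate plateau.
- For $J<-0.502$, $m$ rises continuously and has a ⅓-plateau. For large $|J|$ its width is $W\simeq\frac34V_2\simeq3J^2/16D^4$.

In all three regimes the saturation field is

$$
H_{\rm s}=1+\frac1{4|D|}+O(D^{-2}).\tag{19}
$$

In ref. [1], $H_{\rm s}$ is taken to be the larger of the one-magnon value $D+2$ and the two-magnon value. By eq. (5), the lightest two-magnon state is a single down spin, whose threshold field is $1+J+O(1/|D|)$. Both values lie below eq. (19), so that prescription fails for strongly negative $D$.

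The ⅓-plateau survives when $K$ is comparable to $A$ or larger. In that case we diagonalize the pairs exactly and expand in the AF coupling alone. A magnon on a pair has the two levels $A$ and $A+2K$. An AF bond between a down pair and an up pair creates one magnon on each, with matrix element $\pm\frac12$. The mean magnon number on the far site of the up pair is therefore

$$
\frac18\sum_{E=A,\,A+2K}\Bigl(\frac1{E+A}-\frac1{E+A+2K}\Bigr)^2 .
$$

Each of the two end links contributes twice this number, so that

$$
V_2=\frac{K^2}{8(A+K)^2}\Bigl[\frac1{A^2}+\frac1{(A+2K)^2}\Bigr].\tag{20}
$$

For $1\ll K\ll A$ this reproduces the leading term $4K^2g^4$ of eq. (10).

Tunnelling first appears at fourth order and is $O(A^{-3})$. Hence $\Delta\gg1$ and $W\simeq\frac34V_2$. As $J\to-\infty$, the model becomes the uniform $S=2$ chain with exchange $\frac14$ and anisotropy $D/3$. That chain therefore also has a ⅓-plateau for strongly negative $D$, of width $3/32D^2$.

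## 4. Concluding Remarks

We have proved that the Haldane-type and large-$D$-type ½-plateaux exist and are distinct for every odd $S$. For strong easy-axis anisotropy we have derived the effective Hamiltonian (6), with the coefficients (8)–(10), and solved it. A third kind of ½-plateau appears for every $S\ge\frac32$, so for odd $S\ge3$ all three kinds occur in the same $D$ versus $J$ plane.

The case $S=1$ is exceptional because tunnelling arises at the same order as the shortest-range interaction. Its no-plateau region contains a jump and a four-magnon liquid, separated at the coupling given by eq. (14). Its magnetization curve has a ⅓-plateau beyond the coupling given by eq. (18).

The new plateaux are narrow, and the expansion does not determine how small $|D|$ may be before they close. Nor does it locate the boundary between the one-magnon and four-magnon liquids. The uniform $S=2$ limit, where the width falls off only as $D^{-2}$, is the most favorable place for a numerical test.

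## References

1. T. Tonegawa, K. Okamoto and M. Kaburagi, arXiv:cond-mat/0412234.
2. M. Oshikawa, M. Yamanaka and I. Affleck, Phys. Rev. Lett. **78** (1997) 1984.
3. A. Kitazawa and K. Okamoto, Phys. Rev. B **62** (2000) 940.
4. T. Sakai, K. Okamoto and T. Tonegawa, Phys. Rev. B **100** (2019) 174401.
5. S. Takayoshi, K. Totsuka and A. Tanaka, arXiv:1412.4029.
6. T. Yamada *et al.*, arXiv:2208.10983.
7. *Translational symmetry broken magnetization plateau of the S=1 antiferromagnetic Heisenberg chain with competing anisotropies*, arXiv:2311.07123.
8. *Field-Induced Spin Nematic Liquid of the S=1/2 Bond-Alternating Chain with the Anisotropy*, arXiv:2209.09740.
9. A. El Mendili and M. E. Zhitomirsky, arXiv:2611.08349.
10. A. B. Harris, C. Micheletti and J. M. Yeomans, arXiv:cond-mat/9411117 and cond-mat/9505018.
11. D. A. Yarotsky, arXiv:math-ph/0411042.
12. M. Nakamura and S. Todo, Phys. Rev. Lett. **89** (2002) 077204.
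13. H. Tasaki, Phys. Rev. Lett. **121** (2018) 140604.
14. F. C. Alcaraz and R. Z. Bariev, arXiv:cond-mat/9904042.
15. C. N. Yang and C. P. Yang, Phys. Rev. **150** (1966) 327; **151** (1966) 258.
16. F. D. M. Haldane, Phys. Rev. Lett. **45** (1980) 1358.
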